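\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\begin{document}

\title{Global propagators for first order systems:\\ the optimal multiplicity condition\\ and the Dirac subprincipal symbol for all times}
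\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capoferri and Vassiliev wrote the propagator of a first order self-adjoint system, whose principal symbol has simple eigenvalues, as a finite sum of global oscillatory integrals. We find the optimal hypothesis for this theorem. The representation exists for every choice of lower order terms if and only if the eigenvalues have constant multiplicity. Otherwise, for an open dense set of potentials, it fails on every time interval and for every choice of Hamiltonians. For an individual operator with real-analytic principal symbol, it exists on some time interval if and only if the operator decouples microlocally to all orders. We then consider operators of Dirac type in any dimension and replace the known small time expansion of the subprincipal symbol of the propagator by a closed formula, valid for all times and across caustics.

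\medskip
\noindent{\bf Keywords:} hyperbolic systems, variable multiplicity, Dirac operator, global Fourier integral operators.

\noindent{\bf 2020 MSC classes:} primary 35L45; secondary 35Q41, 58J40, 58J45.
\end{abstract}

\tableofcontents

\section{Statement of the problem}

Let $(M,g)$ be a connected closed Riemannian manifold of dimension $d\ge2$ with density $\rho$, and let $E\to M$ be a Hermitian vector bundle with a connection $\nabla$. Put $T'M:=T^*M\setminus\{0\}$. We write $\Psi^k$, $k\in\mathbb Z$, for the polyhomogeneous pseudodifferential operators of order $k$ on $E$. The sign $\equiv$ means equality up to an operator whose kernel is smooth in all variables, time included.

Let $A\in\Psi^1$ be symmetric, with principal symbol $A_\prin$. Ellipticity is not assumed. The \emph{propagator}
\[
U(t):=e^{-itA}
\]
is unitary on $L^2$ and bounded on every Sobolev space. If $A$ is elliptic, its restrictions to the positive and negative spectral subspaces, extended by zero, are the \emph{positive} and \emph{negative propagators} $U^\pm(t)$.

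A \emph{Hamiltonian} is a smooth real function $h$ on $T'M$, positively homogeneous of degree one. We denote its flow by $\Phi_h^t(y,\eta)=(x^*,\xi^*)$. A \emph{phase function of class $\mathcal L_h$} is a smooth function $\varphi(t,x;y,\eta)$, positively homogeneous of degree one in $\eta$, such that $\operatorname{Im}\varphi\ge0$ and
\[
\varphi=0,\qquad \varphi_x=\xi^*,\qquad \det\varphi_{x\eta}\ne0\qquad\text{at }x=x^*.
\]
An \emph{oscillatory integral with Hamiltonian $h$} is a family of operators with kernel
\begin{equation}\label{osc}
\frac1{(2\pi)^d}\int_{T'_yM}e^{i\varphi}\,\Pi\,\fa(t;y,\eta)\,\chi\,w\,d\eta,
\qquad
w:=[\rho(x)\rho(y)]^{-1/2}\,[{\det}^2\varphi_{x\eta}]^{1/4}.
\end{equation}
Here $\varphi$ is of class $\mathcal L_h$, and the root is normalised by $w=1/\rho(y)$ at $t=0$, $x=y$. The cut-off $\chi$ localises to $|\eta|\gtrsim1$ and to a small conic neighbourhood of $\{x=x^*\}$. The map $\Pi:E_{x^*}\to E_x$ is parallel transport along the shortest geodesic. The \emph{symbol} $\fa:E_y\to E_{x^*}$ is polyhomogeneous, of any integer order, with homogeneous components $\fa_k$. For the trivial bundle and connection, \eqref{osc} is the integral used in \cite{CV}.

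\begin{definition}
Let $I\subset\mathbb R$ be a nonempty open interval. We say that $U(t)$ is a \emph{finite sum of oscillatory integrals on $I$} if
\begin{equation}\label{sum}
U(t)\equiv\sum_{j=1}^NU_j(t),\qquad t\in I,
\end{equation}
where the $U_j$ are oscillatory integrals with some Hamiltonians $h_j$.
\end{definition}

The $h_j$ are not required to be eigenvalues of $A_\prin$, nor are the $U_j$ required to solve any equation.

Capoferri and Vassiliev \cite[Theorem~3.3]{CV} proved \eqref{sum} on $I=\mathbb R$, separately for $U^+$ and $U^-$, when $A$ is elliptic and the eigenvalues of $A_\prin$ are simple. This hypothesis confined their study of the Dirac operator to dimension three. There they computed $\fa_0$ for all times, and $\fa_{-1}$ up to $O(t^2)$ for a real phase function \cite[Theorems~6.1 and~7.13]{CV}. This leaves two tasks.

\medskip
\noindent\textbf{Objective 1\ } Decide for which operators \eqref{sum} holds.

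\medskip
\noindent\textbf{Objective 2\ } Compute the subprincipal symbol $\fa_{-1}$ of the Dirac propagators in every dimension and for all times.

\section{Main results}

Global representations with a complex phase function go back to Laptev, Safarov and Vassiliev \cite{LSV,SaVa}. They were applied to systems in \cite{CDV} and given a geometric form in \cite{CLV,CV}. The later papers \cite{CV1,CV2,CM,BCV} deal with invariant subspaces, Lorentzian Dirac operators and the operator curl. In all of these the eigenvalues of the principal symbol are simple.

For eigenvalues of constant multiplicity, local parametrices and block diagonalisation are classical \cite{Cha,Tay}. So are the associated pseudodifferential projections, see \cite{EW,BG} and the references therein. An extension of the global construction to this case was anticipated in \cite[Section~1]{CDV}. When multiplicities vary, one expects singularities to branch \cite[Section~10]{AFV}. Under geometric assumptions on the crossing, the propagator has been described by paired Lagrangian distributions \cite{MU} or by infinite Picard series \cite{Roz,KR,RS}. We are not aware of an earlier necessary and sufficient condition for \eqref{sum}.

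We prove the following.
\begin{enumerate}
\item The representation \eqref{sum} holds for all lower order terms if and only if the eigenvalues of $A_\prin$ have constant multiplicity (Theorem~\ref{thm:sharp}). In that case it is global in time, with one integral for each distinct eigenvalue. In every other case it fails on every interval for an open dense set of potentials, with no assumption on how the eigenvalues meet.

\item Call $A$ \emph{decoupled} if it splits, modulo smoothing operators, into blocks with scalar principal symbols (Definition~\ref{def:dec}). If the Hamiltonians are pairwise distinct on a dense set, then \eqref{sum} on one interval, \eqref{sum} on $\mathbb R$ and decoupling along these Hamiltonians are equivalent. If $A_\prin$ is of finite type, for instance real-analytic, then \eqref{sum} holds on some interval, with arbitrary Hamiltonians, if and only if $A$ is locally decoupled (Theorems~\ref{thm:suff} and~\ref{thm:nec}).

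\item For every operator of Dirac type, in every dimension, we give a closed formula for the subprincipal symbols of $U^\pm(t)$, valid for all $t\in\mathbb R$ (Theorem~\ref{thm:dirac}).
\end{enumerate}

The sufficiency statements combine the known ideas quoted above. The new content is in the necessity statements and in the formula of item~3. The positive part of item~1 covers curl on $1$-forms, for which the difficulty of a global construction is pointed out in \cite[Section~3]{BCV}. The proof of item~3 uses the amplitude reduction of \cite{LSV,SaVa,CLV}; similar integrations by parts underlie the Herman--Kluk expansion \cite{SR}. We do not revisit the Weyl coefficients of Dirac type operators, for which see \cite{BrGi,LS}.

The results have two limitations. First, we give no criterion for an individual operator when the symbol is not of finite type and, in addition, the Hamiltonians coincide on open sets. Subsection~\ref{ex:flat} shows that decoupling is not necessary in that case. Second, the formula of item~3 contains the subprincipal symbol of the scalar wave propagator. This is an explicit integral, see \eqref{b}, but we do not reduce it to curvature terms.

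Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:systems} settles items~1 and~2, and Section~\ref{sec:dirac} settles item~3. Section~\ref{sec:ex} contains a counterexample and two checks of the formula.

\section{Preliminary results for general first order systems}\label{sec:prelim}

\subsection{Oscillatory integrals}

For a Hamiltonian $h$ put
\[
\Lambda_h:=\{(t,\tau;x^*,\xi^*;y,-\eta)\ :\ \tau=-h(x^*,\xi^*)\}.
\]
We use three standard facts.

\begin{enumerate}[(F1)]
\item Phase functions of class $\mathcal L_h$ exist. For any one of them, the kernels \eqref{osc} are, modulo smooth kernels, exactly the polyhomogeneous Lagrangian distributions associated with $\Lambda_h$. The kernel determines the homogeneous components of $\fa$. See \cite{LSV}, \cite[Chapter~2]{SaVa} and \cite[Section~2]{CLV}.

\item This class is stable under composition with pseudodifferential operators on either side. For fixed $t$ its elements are Fourier integral operators associated with $\Phi_h^t$ \cite[Chapter~XXV]{Hor}.

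\item If $B\in\Psi^1$ is symmetric and $B_\prin=h\,\Id$, then $e^{-itB}$, $t\in\mathbb R$, belongs to this class and has order zero. This is the construction of geometric optics \cite[Chapter~VIII]{Tay}, with matrix transport equations, extended to all times by the group property.
\end{enumerate}

The references state (F1) for scalar kernels. In the bundle case the principal symbol is a section of $\operatorname{Hom}(E_y,E_{x^*})$ tensored with a line bundle, and the scalar integral with $\fa=1$ trivialises that line bundle. Since $\Pi=\Id$ at $x=x^*$, each principal symbol comes from exactly one leading term of $\fa$. Successive subtraction and asymptotic summation then give (F1).

\subsection{Microlocal projections}

Let $\cO\subset T'M$ be open and conic. By an operator \emph{in} $\cO$ we mean a polyhomogeneous full symbol on $\cO$, with the usual composition law. On any cone whose closure lies in $\cO$ it is represented by a global operator. The next lemma is known, cf.\ \cite{EW,BG,CV1}. We include the proof because the recursion is needed later.

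\begin{lemma}\label{lem:proj}
Let $p$ be a smooth orthogonal projection on $\cO$, homogeneous of degree zero and commuting with $A_\prin$. Suppose that the restrictions of $A_\prin$ to $\operatorname{ran}p$ and $\ker p$ have no common eigenvalue. Then there is a unique operator $P$ of order zero in $\cO$ with
\[
P_\prin=p,\qquad P^2\equiv P,\qquad[A,P]\equiv0.
\]
Moreover, $P^*\equiv P$.
\end{lemma}

\begin{proof}
Put $p':=1-p$. Suppose that $P_\prin=p$ and that $R:=P^2-P$ and $S:=[A,P]$ have orders $-k$ and $1-k$, with leading symbols $r$ and $s$. For $k=1$ any quantisation of $p$ will do. The identities $[P,R]=0$ and $[A,R]=SP+PS-S$ give
\[
[p,r]=0,\qquad[A_\prin,r]=psp-p'sp'.
\]
Adding to $P$ an operator of order $-k$ with leading symbol $u$ lowers both orders precisely when
\begin{equation}\label{rec}
pup-p'up'=-r,\qquad[A_\prin,u]=-s.
\end{equation}
The first equation says that the diagonal part of $u$ is $(p'-p)r$. This solves the diagonal part of the second equation. The off-diagonal part of the second equation has a unique solution, because the two spectra are disjoint. Iteration gives existence. The leading symbol of the difference of two solutions satisfies \eqref{rec} with $r=s=0$, so it vanishes. Finally, $P^*$ is also a solution.
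\end{proof}

Let $\Omega\subset T'M$ be the set of points near which the number of distinct eigenvalues of $A_\prin$ is constant. This number is bounded and lower semicontinuous, so $\Omega$ is open and dense. We say that the eigenvalues have \emph{constant multiplicity} if the number is constant on $T'M$.

Near a point of $\Omega$ each eigenvalue $\lambda$ and its eigenprojection $p_\lambda$ are smooth, by the Riesz formula. Lemma~\ref{lem:proj} provides operators $P_\lambda$, and
\begin{equation}\label{orth}
P_\lambda P_\mu\equiv0\quad(\lambda\ne\mu),\qquad\sum_\lambda P_\lambda\equiv\Id.
\end{equation}
Indeed, the leading symbol $u$ of $P_\lambda P_\mu$ satisfies $u=p_\lambda up_\mu$ and $[A_\prin,u]=0$, so $u=0$. Then $\Id-\sum P_\lambda$ is an idempotent of negative order, hence smoothing.

\begin{definition}\label{def:dec}
The operator $A$ is \emph{decoupled in $\cO$ along} the Hamiltonians $h_1,\dots,h_N$ if there are operators $P_j$ of order zero in $\cO$ such that
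\begin{gather*}
P_j^*\equiv P_j,\qquad P_jP_k\equiv\delta_{jk}P_j,\qquad\sum_jP_j\equiv\Id,\\
[A,P_j]\equiv0,\qquad A_\prin(P_j)_\prin=h_j\,(P_j)_\prin .
\end{gather*}
It is \emph{decoupled} if this holds with $\cO=T'M$. It is \emph{locally decoupled} if it holds, along some Hamiltonians, in a conic neighbourhood of each point.
\end{definition}

\begin{lemma}\label{lem:B}
Let $P$ and $h$ be one of the pairs $P_j$, $h_j$ in Definition~\ref{def:dec}, and let $\cO'$ be an open cone with closure in $\cO$. There is a symmetric $B\in\Psi^1$ with $B_\prin=h\,\Id$ on $T'M$ and
\[
BP\equiv PB\equiv AP\equiv PA\quad\text{in }\cO'.
\]
\end{lemma}

\begin{proof}
Take a symmetric $H\in\Psi^1$ with $H_\prin=h\,\Id$. The operator $PAP+(\Id-P)H(\Id-P)$ satisfies the four relations in $\cO$, and differs from $H$ there by a symmetric operator of order zero. Cut off this difference outside $\cO'$.
\end{proof}

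\section{Systems admitting a global propagator}\label{sec:systems}

Let $\nu$ be the largest number of distinct eigenvalues of $A_\prin$, and put
\[
f:=\det\bigl(\operatorname{tr}A_\prin^{\,i+k}\bigr)_{0\le i,k<\nu}.
\]
This is a smooth function on $T'M$. It vanishes where there are fewer than $\nu$ distinct eigenvalues. Where there are $\nu$ of them, with multiplicities $m_i$, the Vandermonde formula gives
\begin{equation}\label{disc}
f=\prod_im_i\prod_{i<k}(\lambda_i-\lambda_k)^2.
\end{equation}
We say that $A_\prin$ is of \emph{finite type} if $f$ has no zero of infinite order. As $T'M$ is connected, every real-analytic principal symbol is of finite type.

\begin{theorem}\label{thm:suff}
Let $A$ be decoupled along $h_1,\dots,h_N$. Then \eqref{sum} holds on $\mathbb R$ with $U_j(t)\equiv U(t)P_j$. Each $U_j$ is a single integral \eqref{osc} of order zero, with any prescribed phase function of class $\mathcal L_{h_j}$. If $A$ is elliptic, then
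\[
U^\pm(t)\equiv\sum_{\pm h_j>0}U_j(t).
\]
If $A$ is only locally decoupled, then \eqref{sum} holds, with suitable Hamiltonians, on an interval containing $0$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item If the eigenvalues of $A_\prin$ have constant multiplicity, then $A$ is decoupled along its distinct eigenvalues, whatever its lower order terms.
\item Otherwise there are a point $x_0\in M$ and nonzero orthogonal projections $p$, $q$ in $E_{x_0}$, with $pq=0$, that have the following property. The matrix $pV(x_0)q$ is the same for all smooth Hermitian endomorphisms $V$ of $E$ for which $e^{-it(A+V)}$ is a finite sum of oscillatory integrals on some interval.
\end{enumerate}
In case (b) these $V$ therefore lie in a closed affine subspace of real codimension at least two.
\end{theorem}

\begin{theorem}\label{thm:nec}
Suppose that \eqref{sum} holds on some interval.
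\begin{enumerate}[(a)]
\item If the sets $\{h_j=h_k\}$, $j\ne k$, have empty interior, then $A$ is decoupled along $h_1,\dots,h_N$.
\item If $A_\prin$ is of finite type, then $A$ is locally decoupled. If, moreover, $T'M$ is simply connected, then $A$ is decoupled.
\end{enumerate}
\end{theorem}

Note that $A+V$ is a differential operator whenever $A$ is. Thus constant multiplicity is the optimal condition on the principal symbol also within the class of differential operators.

\subsection{Construction of the propagators}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $A$ be decoupled, and take $B_j$ from Lemma~\ref{lem:B} with $\cO'=T'M$. Then
\[
(i\partial_t-A)P_je^{-itB_j}=(P_jB_j-AP_j)e^{-itB_j}\equiv0.
\]
Duhamel's formula gives $U(t)P_j\equiv P_je^{-itB_j}$. The first two claims now follow from (F1)--(F3).

Let $A$ be elliptic, and discard those $P_j$ which are smoothing. Each remaining $(P_j)_\prin$ has constant nonzero rank, so $h_j$ is an eigenvalue of $A_\prin$ and has constant sign. The operator $U^\pm(0)$ is a pseudodifferential projection commuting with $A$, and its principal symbol is the positive (negative) spectral projection of $A_\prin$ \cite{See}. The operator $\sum_{\pm h_j>0}P_j$ has the same properties. By Lemma~\ref{lem:proj} the two agree modulo smoothing operators. It remains to note that $U^\pm(t)=U(t)U^\pm(0)$.

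Finally, let $A$ be locally decoupled. Write $\Id$ as a finite sum of operators $\Xi\in\Psi^0$, each microsupported in a cone $\cO'$ in which the relations of Definition~\ref{def:dec} and Lemma~\ref{lem:B} hold. For small $|t|$ the flows $\Phi^t_{h_j}$ keep the microsupport of $\Xi$ inside $\cO'$. The same computation then gives $U(t)\Xi\equiv\sum_jP_je^{-itB_j}\Xi$.
\end{proof}

\subsection{Recovering the projections from the propagator}

In this subsection we assume \eqref{sum}, fix $t_0\in I$, and put
\[
G_{jk}:=U_j(t_0)\,U_k(t_0)^*,\qquad\kappa_{jk}:=\Phi_{h_j}^{t_0}\circ\Phi_{h_k}^{-t_0}.
\]
Thus $G_{jk}$ is a polyhomogeneous Fourier integral operator associated with $\kappa_{jk}$, and $G_{jj}$ is pseudodifferential.

Consider the functions $h_1,\dots,h_N$ together with the eigenvalues of $A_\prin$. Let $\Omega_1$ be the set of points of $\Omega$ that have a conic neighbourhood $\cO$ in which any two of these functions are either identical or nowhere equal. The boundary of the zero set of a continuous function is nowhere dense, so $\Omega_1$ is open and dense. If $\lambda$ is one of these functions on $\cO$, put $J_\lambda:=\{j:h_j=\lambda\text{ in }\cO\}$. If $\lambda$ is not an eigenvalue, put $P_\lambda:=0$.

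\begin{lemma}\label{lem:id}
For every $\Xi\in\Psi^0$ microsupported in $\cO$,
\[
\Xi P_\lambda\Xi^*\equiv\sum_{j,k\in J_\lambda}\Xi\,G_{jk}\,\Xi^*.
\]
In particular, $J_\lambda\ne\emptyset$ when $\lambda$ is an eigenvalue.
\end{lemma}

\begin{proof}
After shrinking $\cO$ slightly, we may represent the $P_\lambda$ by global operators. Put
\[
R_\lambda(t):=P_\lambda U(t)-\sum_{j\in J_\lambda}U_j(t),\qquad t\in I.
\]
We consider only the part of the wavefront set of a kernel on which $(x,\xi)\in\cO$, and call it the wavefront set over $\cO$.

Let $\lambda$ be an eigenvalue, and take $B$ from Lemma~\ref{lem:B}, so that $B_\prin=\lambda\,\Id$ in $\cO$. Then
\[
(i\partial_t-B)P_\lambda U=(P_\lambda A-BP_\lambda)U
\]
has no wavefront set over $\cO$. At points with $\xi\ne0$ the operator $i\partial_t-B$ is microlocally pseudodifferential in all variables \cite[Theorem~18.1.35]{Hor}. It is elliptic unless $\tau=-\lambda(x,\xi)$. Hence the wavefront set of $P_\lambda U$ over $\cO$ lies in $\{\tau=-\lambda(x,\xi)\}$. The same is true of $U_j$ for $j\in J_\lambda$, and so of $R_\lambda$, whether or not $\lambda$ is an eigenvalue.

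These sets are disjoint for different $\lambda$. By \eqref{sum} and \eqref{orth}, the sum $\sum_\lambda R_\lambda$ has no wavefront set over $\cO$. Therefore no $R_\lambda$ has any, and
\[
\Xi P_\lambda U(t_0)\equiv\sum_{j\in J_\lambda}\Xi\,U_j(t_0).
\]
Multiply each side on the right by its adjoint, and use $U(t_0)U(t_0)^*=\Id$ and $P_\lambda P_\lambda^*\equiv P_\lambda$.
\end{proof}

The $P_\lambda$ are defined only over $\Omega$, and \eqref{rec} involves division by differences of eigenvalues. The next proposition says that, under \eqref{sum}, these divisions produce no blow-up.

\begin{proposition}\label{prop:bdd}
Let $z_0\in T'M$, and fix coordinates and a trivialisation of $E$ near its base point. There is a neighbourhood $\cN$ of $z_0$ such that every derivative of the eigenvalues $\lambda$, and every derivative of every homogeneous component of the left symbols of the $P_\lambda$, is bounded on $\cN\cap\Omega$. Derivatives of order zero are included.
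\end{proposition}

\begin{proof}
Near a point of $\Omega_1$ each eigenvalue equals one of the $h_j$. As $\Omega_1$ is dense, this proves the claim for the eigenvalues.

Let $N_{jk}$ be the interior of the fixed point set of $\kappa_{jk}$. Remove from $\Omega_1$ the boundaries of all the fixed point sets, and call the resulting dense open set $\Omega_2$. If $z\in\Omega_2\setminus N_{jk}$, then $\kappa_{jk}(z)\ne z$, so $G_{jk}$ is microlocally smooth at $(z,z)$. If $z\in N_{jk}$, then $G_{jk}$ is microlocally pseudodifferential there. By Lemma~\ref{lem:id}, near $z\in\Omega_2$ the symbol of $P_\lambda$ is the sum of the symbols of those $G_{jk}$ with $j,k\in J_\lambda$ and $z\in N_{jk}$.

Choose $\cN$ disjoint from every $N_{jk}$ whose closure does not contain $z_0$. For the remaining pairs $(j,k)$, continuity gives $\kappa_{jk}(z_0)=z_0$ and $d\kappa_{jk}(z_0)=\Id$. So $(x,\eta)$ are coordinates on the graph of $\kappa_{jk}$ near $(z_0,z_0)$, and $S(x,\eta):=y(x,\eta)\cdot\eta$ is a generating function. Microlocally near this point the kernel of $G_{jk}$ is
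\[
\frac1{(2\pi)^d}\int e^{i(S(x,\eta)-y\cdot\eta)}\,b_{jk}(x,\eta)\,d\eta
\]
with $b_{jk}$ polyhomogeneous \cite[Section~25.3]{Hor}. On $N_{jk}$ we have $S=x\cdot\eta$, so there $b_{jk}$ is the left symbol of $G_{jk}$.

Shrink $\cN$ so that the components of all the $b_{jk}$ are smooth near its compact closure. On $\cN\cap\Omega_2$, each component of the symbol of $P_\lambda$ is locally a sum of some of the corresponding components of the finitely many $b_{jk}$. This gives the bounds on $\cN\cap\Omega_2$, and by continuity on $\cN\cap\Omega$.
\end{proof}

\subsection{Optimality of constant multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In case (a) we have $\Omega=T'M$, and the distinct eigenvalues, taken in increasing order, are Hamiltonians. The claim follows from Lemma~\ref{lem:proj} and \eqref{orth}.

In case (b) the open set $\{f\ne0\}\subset\Omega$ is neither empty nor the whole of $T'M$. So it has a boundary point $z_0=(x_0,\xi_0)$, at which there are fewer than $\nu$ distinct eigenvalues. Take $z_n=(x_n,\xi_n)\to z_0$ with $f(z_n)\ne0$. After passing to a subsequence, there are eigenvalues $\lambda_n\ne\mu_n$ of $A_\prin(z_n)$ such that $\lambda_n-\mu_n\to0$ and the eigenprojections $p_n$, $q_n$ converge. Their limits $p$, $q$ are nonzero orthogonal projections with $pq=0$. All these choices depend only on $A_\prin$.

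Let $V$ and $V'$ be two potentials for which \eqref{sum} holds, possibly with different intervals and Hamiltonians. Let $P$ and $P'$ be the projections of $A+V$ and $A+V'$ near $z_n$ corresponding to $\lambda_n$. Their difference has order $-1$; denote the value of its leading symbol at $z_n$ by $r_n$. Subtracting $[A+V',P']\equiv0$ from $[A+V,P]\equiv0$ gives
\[
[A+V,P-P']+[V-V',P']\equiv0.
\]
Hence $[A_\prin(z_n),r_n]+[(V-V')(x_n),p_n]=0$. Multiplying by $p_n$ on the left and by $q_n$ on the right, we get
\[
p_n\,(V-V')(x_n)\,q_n=(\lambda_n-\mu_n)\,p_nr_nq_n .
\]
By Proposition~\ref{prop:bdd}, applied to both operators, the $r_n$ are bounded. Letting $n\to\infty$ gives $p\,(V-V')(x_0)\,q=0$.

The last assertion holds because $V\mapsto pV(x_0)q$ is continuous and maps onto the nonzero complex space $\operatorname{Hom}(\operatorname{ran}q,\operatorname{ran}p)$.
\end{proof}

\subsection{Necessity of decoupling}

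\begin{proof}[Proof of Theorem~\ref{thm:nec}]
(a) Put $P_j:=G_{jj}$. On $\Omega_1$ each $J_\lambda$ has at most one element. By Lemma~\ref{lem:id}, $P_j\equiv P_{h_j}$ there, and every eigenvalue is exactly one of the $h_j$. So on $\Omega_1$ the $P_j$ have order zero and satisfy the relations of Definition~\ref{def:dec}. Each of these statements is a family of identities between smooth homogeneous components of symbols. As $\Omega_1$ is dense, they hold on $T'M$.

(b) Let $Z:=\{f=0\}$. This set is nowhere dense, and its complement lies in $\Omega$. We work in the neighbourhood $\cN$ from Proposition~\ref{prop:bdd}. A hat denotes a Taylor series, and Taylor series are given the topology of coefficientwise convergence.

\emph{Step 1: $Z$ is removable.} We claim that a function smooth on $\cN\setminus Z$, all of whose derivatives extend continuously to $\cN$, is smooth on $\cN$. Let $f$ vanish to order exactly $k$ at $z\in Z$. Choose linear coordinates in which the $k$-th derivative of $f$ along each axis is nonzero at $z$. By Rolle's theorem, every segment near $z$ parallel to an axis meets $Z$ in at most $k$ points. The fundamental theorem of calculus therefore holds along such segments for the extended derivatives. This proves the claim.

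\emph{Step 2: the eigenvalues.} Let $z\in Z\cap\cN$ and let $z_n\to z$ with $z_n\notin Z$. By Proposition~\ref{prop:bdd} and a diagonal argument, there is a subsequence along which the multiplicities $m_i$ are constant and the Taylor series at $z_n$ of the $\nu$ eigenvalues converge. The limits $\hat\lambda_i$ satisfy
\[
\det(\zeta-\hat A_\prin)=\prod_{i=1}^\nu(\zeta-\hat\lambda_i)^{m_i},\qquad
\prod_im_i\prod_{i<k}(\hat\lambda_i-\hat\lambda_k)^2=\hat f\ne0,
\]
where $\hat A_\prin$ and $\hat f$ are taken at $z$. Formal power series form an integral domain. So the $\hat\lambda_i$ are distinct, and they are exactly the roots of a polynomial that depends only on $z$.

It follows that the set $\{\hat\lambda_1,\dots,\hat\lambda_\nu\}$ extends continuously to $\cN$, and has $\nu$ elements at every point. After shrinking $\cN$ we can label its elements continuously. By Step~1 this yields smooth eigenvalues $\lambda_1,\dots,\lambda_\nu$ on $\cN$, whose Taylor series are distinct at every point.

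\emph{Step 3: the projections.} Put $f_*:=\prod_{i<k}(\lambda_i-\lambda_k)$. Off $Z$ we have
\[
p_{\lambda_i}=\prod_{k\ne i}\frac{A_\prin-\lambda_k}{\lambda_i-\lambda_k}\,.
\]
The recursion \eqref{rec} uses only sums, products, derivatives and division by the differences $\lambda_i-\lambda_k$. Hence each homogeneous component $u$ of the symbol of $P_{\lambda_i}$ satisfies $f_*^{\,l}u=s$, for some $l$ and some $s$ smooth on $\cN$.

By Proposition~\ref{prop:bdd}, the Taylor series of $u$ have convergent subsequences along any sequence tending to $z\in Z$. Every limit solves $\hat f_*^{\,l}\hat u=\hat s$. Since $\hat f_*\ne0$, the limit is unique. So all derivatives of $u$ extend continuously, and $u$ is smooth on $\cN$ by Step~1.

Homogeneity and the relations of Definition~\ref{def:dec} hold off $Z$, and therefore on all of $\cN$. Extending by homogeneity, we see that $A$ is decoupled near $z_0$ along any Hamiltonians that agree with $\lambda_1,\dots,\lambda_\nu$ near $z_0$.

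\emph{Step 4: gluing.} On overlaps of such neighbourhoods, the branches $\lambda_i$ agree up to a locally constant permutation, because their Taylor series are distinct. They thus define a $\nu$-sheeted covering of $T'M$. If $T'M$ is simply connected, the covering is trivial and the $\lambda_i$ are global Hamiltonians. The symbols of the $P_{\lambda_i}$ agree on overlaps, by uniqueness off $Z$ and continuity. Hence $A$ is decoupled.
\end{proof}

\section{Global propagator for operators of Dirac type}\label{sec:dirac}

Let $W$ be a symmetric first order differential operator on $E$ whose principal symbol $\sigma(\xi)=\sigma^\alpha\xi_\alpha$ satisfies $\sigma(\xi)^2=h^2\,\Id$, where now $h:=|\xi|$. There are a unique connection $\nabla$ and unique endomorphisms $\cE$, $Q$ such that
\[
W^2=\nabla^*\nabla+\cE,\qquad W=-i\sigma^\alpha\nabla_\alpha+Q.
\]
We use this connection in \eqref{osc}. For the spin Dirac operator it is the spin connection, $Q=0$, and $\cE=\mathcal R/4$, where $\mathcal R$ is scalar curvature. We write $F(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ for the curvature of $\nabla$. The Riemann tensor $R$ is defined with the same sign convention. Vectors and covectors are identified, and the inner product $\langle\cdot,\cdot\rangle$ is extended complex-bilinearly.

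Let $(x^*,\xi^*)$ be the geodesic flow and $e:=\dot x^*=\xi^*/h$. The Levi-Civita phase functions of \cite{CLV,CV} are, for $x$ near $x^*$,
\[
\varphi^+=\varphi:=\langle\xi^*,v\rangle+\frac{i\epsilon}2\,h\,|v|^2,\qquad v:=\exp_{x^*}^{-1}x,\qquad\varphi^-(t):=\varphi^+(-t).
\]
For $\epsilon>0$ they are of class $\mathcal L_{\pm h}$. The eigenvalues $\pm h$ of $\sigma$ have constant multiplicity, with eigenprojections $p^\pm=\frac12(\Id\pm\sigma(\eta)/h)$. By Theorems~\ref{thm:suff} and~\ref{thm:sharp}(a), each of $U^\pm(t)$ is a single integral \eqref{osc}, with phase function $\varphi^\pm$ and a symbol $\fa^\pm$ of order zero. Let $\fb$ be the symbol of the scalar propagator $e^{-it\sqrt{-\Delta}}$ for the phase function $\varphi$.

Fix $y$ and orthonormal coordinates $\eta_a$ in $T^*_yM$. Repeated indices are summed, and $\partial_a:=\partial/\partial\eta_a$. Let $\nabla_t$ and $\nabla_a$ be the covariant derivatives along the map $(t,\eta)\mapsto x^*$. Let $\Pi_t:E_y\to E_{x^*}$ be parallel transport along the geodesic. The vector fields $J_a:=\partial_ax^*$ are Jacobi fields orthogonal to $e$, and
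\begin{equation}\label{calF}
\nabla_a\Pi_t=\Pi_t\,\mathcal F_a,\qquad\mathcal F_a:=\int_0^t\Pi_s^{-1}F(e,J_a)\,\Pi_s\,ds .
\end{equation}
Put
\[
Z_a:=\nabla_a\xi^*-i\epsilon hJ_a .
\]
These vectors are the columns of $\varphi_{x\eta}|_{x=x^*}$, see \eqref{theta} below. So for $\epsilon>0$ they form a basis for every $t$. Let $K_a$ be the dual basis, $\langle K_a,Z_b\rangle=\delta_{ab}$. Define
\begin{gather}
C_{ab}:=\langle R(\xi^*,K_a)K_b,\xi^*\rangle-\epsilon^2\bigl(h^2\langle K_a,K_b\rangle-\eta_a\eta_b\bigr),\qquad F_a:=F(K_a,\xi^*),\nonumber\\
\cT\ff:=\cE\ff-\nabla_a(C_{ab}\nabla_b\ff)+\nabla_a(F_a\ff)+F_a\nabla_a\ff .\label{T}
\end{gather}

\begin{theorem}\label{thm:dirac}
For all $d\ge2$, $\epsilon>0$ and $t\in\mathbb R$ we have $\fa^\pm_0(\pm t)=\Pi_t\,p^\pm$ and
\begin{equation}\label{main}
\Pi_t^{-1}\fa^\pm_{-1}(\pm t)=\pm\frac{Q(y)}{2h}\pm\frac{\epsilon(d-1)}{4h^2}\,\sigma(\eta)+\fb_{-1}(t)\,p^\pm-\frac i{2h}\int_0^t\Pi_s^{-1}\,\cT(\Pi_s\,p^\pm)\,ds .
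\end{equation}
The scalar function $\fb_{-1}$ is given by \eqref{s} and \eqref{b}. For $\epsilon=0$ the same formulae hold on any interval around $t=0$ on which the $Z_a$ remain independent.
\end{theorem}

The description of the principal symbol by parallel transport is known, see \cite{San} and \cite[Theorem~6.1]{CV}. An integral formula for $\fb_{-1}$ was obtained in \cite[Section~7]{CLV}. The new statement is \eqref{main}.

\subsection{Reduction of the amplitude}

An \emph{amplitude} is a function $r(t,x;\eta):E_y\to E_x$ inserted in \eqref{osc} in place of $\Pi\fa$. We write $r\sim r'$ if two amplitudes give the same kernel modulo a smooth one. Cut-offs are omitted, as their derivatives contribute only smooth kernels. Evaluation at $x=x^*$ is denoted by $|_*$. The derivative $\partial/\partial\eta_a$ at fixed $(t,x)$ is denoted by $D_a$.

We need two expansions. Let $x^*$ move with velocity $X$, and let $x$ move with a velocity whose parallel transport to $x^*$ is $X'$. The covariant derivatives of $v$ and $\Pi$ along this motion are
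\begin{align}
\nabla v&=-X+\tfrac13R(X,v)v+O(|v|^3)\qquad\text{if }X'=0,\label{dv}\\
\Pi^{-1}\nabla\Pi&=\tfrac12F(v,X+X')+\tfrac16(\nabla_vF)(v,X+2X')+O(|v|^3).\label{dPi}
\end{align}
The first is the usual expansion of the Hessian of half the squared distance. For the second, note that $\Pi^{-1}\nabla\Pi$ is the integral of $F(v,J(s))$ along $s\mapsto\exp_{x^*}(sv)$, $0\le s\le1$, computed in a parallel frame. Here $J(s)=(1-s)X+sX'+O(|v|^2)$ is the Jacobi field of the variation.

Put $\theta^a:=D_a\varphi$ and $\varphi_{ab}:=D_aD_b\varphi$. From \eqref{dv} and $\langle\xi^*,J_a\rangle=0$ we get
\begin{equation}\label{theta}
\theta^a=\langle Z_a,v\rangle+O(|v|^2),\qquad v=\theta^aK_a+O(|v|^2).
\end{equation}
In particular $|\theta|\gtrsim|v|$ near $x^*$. Taylor's formula then shows that a smooth function vanishing at $x^*$ to order $k$ is a combination of products of $k$ factors $\theta^a$, with smooth coefficients.

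Let $L_a$ be the complex vector fields in $x$ defined by $L_a\theta^b=\delta_{ab}$. They commute, and $L_a|_*=K_a$. They act on amplitudes through $\nabla$. Differentiating $\theta^b|_*=0$ gives $J_a=-\varphi_{ab}K_b$, with $\varphi_{ab}$ taken at $x^*$. Two consequences are
\begin{equation}\label{sym}
J_a\otimes K_a\ \text{ is symmetric},\qquad\nabla_a(r|_*)=(D_ar-\varphi_{ab}L_br)|_* .
\end{equation}
We have $2D_a\log w=\ell_a:=L_b\varphi_{ab}$. So integration by parts in $\eta_a$ gives
\begin{equation}\label{ibp}
\theta^ar\sim iX_ar,\qquad X_a:=D_a+\tfrac12\ell_a .
\end{equation}
The operator $X_a$ lowers the degree of homogeneity by one. It follows that an amplitude $r$ of degree $n$ has symbol $r|_*$, up to terms of degree at most $n-1$.

\begin{lemma}\label{lem:red}
Let $r=\Pi\bigl(r_1(v)+r_2(v,v)+O(|v|^3)\bigr)$ be homogeneous of degree $n$, with $r_1$ linear and $r_2$ symmetric bilinear. Then the corresponding symbol has order $n-1$, and its leading term is
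\[
\frac i2\Bigl[\nabla_a\bigl(r_1(K_a)\bigr)+(\nabla_ar_1)(K_a)-2r_2(J_a,K_a)\Bigr].
\]
\end{lemma}

\begin{proof}
Write $r=\theta^bu_b$. By \eqref{ibp} the leading term is $i(X_au_a)|_*$. We have $(L_ar)|_*=u_a|_*$. So by \eqref{sym}, at $x=x^*$,
\[
\nabla_a\bigl((L_ar)|_*\bigr)=D_au_a-\varphi_{ab}L_bu_a,\qquad
L_aD_ar=\ell_bu_b+\varphi_{ab}L_au_b+D_au_a .
\]
The sum of these two expressions is $2X_au_a$. On the other hand, $(L_ar)|_*=r_1(K_a)$. By \eqref{dv} and \eqref{dPi},
\[
D_ar=\Pi\bigl(-r_1(J_a)+(\nabla_ar_1)(v)-2r_2(J_a,v)+O(|v|^2)\bigr),
\]
so that $(L_aD_ar)|_*=(\nabla_ar_1)(K_a)-2r_2(J_a,K_a)$.
\end{proof}

\subsection{Transport equations}

\begin{proposition}\label{prop:tr}
Let $\nabla$ be any unitary connection on $E$, let $\cE$ be any endomorphism, and let $\ff(t;\eta)$ be homogeneous of degree $n$. Apply $\partial_t^2+\nabla^*\nabla+\cE$ to the integral \eqref{osc} with symbol $\ff$. The result has a symbol of order $n+1$, with leading term $-2ih\nabla_t\ff$. If $\nabla_t\ff=0$, its component of degree $n$ is $(\cT+\mathfrak s)\ff$. Here $\mathfrak s(t;y,\eta)$ is a scalar function that depends only on the metric and on $\epsilon$.
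\end{proposition}

\begin{proof}
Put $\Theta:=\Pi\ff$ and $Y:=-\varphi_t\partial_t+\grad\varphi$. By the Leibniz rule, the new amplitude is
\begin{multline}\label{amp}
(f_2+f_1)\Theta-2i\nabla_Y\Theta+(f_0+\cE)\Theta\\
+\bigl[\partial_t^2+\nabla^*\nabla+2w^{-1}(w_t\partial_t-\nabla_{\grad w})\bigr]\Theta .
\end{multline}
Here $\partial_t$ is taken at fixed $x$, and
\[
f_2:=\langle\grad\varphi,\grad\varphi\rangle-\varphi_t^2,\qquad f_1:=-iw^{-2}\operatorname{div}(w^2Y),\qquad f_0:=w^{-1}(\partial_t^2-\Delta)w,
\]
with the divergence taken on $\mathbb R\times M$.

\emph{Step 1: the functions $f_2$ and $f_1$.} Formula \eqref{dv} and the expansion of the metric in normal coordinates give
\begin{align*}
-\varphi_t&=h\bigl(1+i\epsilon\langle e,v\rangle-\tfrac13\langle R(e,v)v,e\rangle\bigr)+O(|v|^3),\\
\langle\grad\varphi,\grad\varphi\rangle&=h^2\bigl(1+2i\epsilon\langle e,v\rangle-\epsilon^2|v|^2+\tfrac13\langle R(e,v)v,e\rangle\bigr)+O(|v|^3).
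\end{align*}
Hence
\[
f_2=\langle R(\xi^*,v)v,\xi^*\rangle-\epsilon^2\bigl(h^2|v|^2-\langle\xi^*,v\rangle^2\bigr)+O(|v|^3).
\]
Euler's identity gives $\eta_aZ_a=\xi^*$, so $\langle\xi^*,K_a\rangle=\eta_a$. By \eqref{theta} we can therefore write
\[
f_2=\theta^a\theta^bc_{ab},\qquad c_{ab}=c_{ba},\qquad c_{ab}|_*=C_{ab}.
\]

Let $T:=\partial_t-\theta^a_tL_a$. The fields $T,L_1,\dots,L_d$ are dual to $dt,d\theta^1,\dots,d\theta^d$. So they preserve the form $dt\wedge d\theta^1\wedge\dots\wedge d\theta^d$, which is a constant multiple of $w^2dt\wedge d\mathrm{vol}$. Moreover, $D_af_2=2Y\theta^a$. Hence
\[
if_1=T(Yt)+L_a(Y\theta^a)=-T\varphi_t+\tfrac12L_aD_af_2 .
\]
Since $\eta_a\theta^a=\varphi$, we have $-\varphi_t=h+i\epsilon\,\eta_a\theta^a+O(|v|^2)$. The field $T$ annihilates the first two terms and is tangent to $\{x=x^*\}$. So $-T\varphi_t=\theta^b\theta^ck_{bc}$ for some smooth $k_{bc}$. Expanding $L_aD_af_2$, we obtain
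\begin{equation}\label{f1}
if_1=\varphi_{ab}c_{ab}+\theta^cn_c+\theta^b\theta^cn_{bc},
\end{equation}
where
\[
n_c:=L_a(\varphi_{ab}c_{bc})+D_ac_{ac},\qquad n_{bc}:=k_{bc}+\tfrac12L_aD_ac_{bc}.
\]

\emph{Step 2: the term $(f_2+f_1)\Theta$.} Applying \eqref{ibp} twice gives
\[
f_2\Theta\sim i\varphi_{ab}c_{ab}\Theta-X_cX_a(c_{ac}\Theta).
\]
The first term on the right cancels the first term of $f_1\Theta$. Applying \eqref{ibp} to the other two terms of \eqref{f1}, we arrive at
\[
(f_2+f_1)\Theta\sim X_c\bigl(\mu_c\Theta-c_{ac}D_a\Theta\bigr)+X_b(\theta^cn_{bc}\Theta),
\]
where
\[
\mu_c:=n_c-X_ac_{ac}=\varphi_{ab}L_ac_{bc}+\tfrac12\ell_bc_{bc}.
\]
This amplitude has degree $n$. Its value at $x^*$ is that of
\[
(X_c\mu_c+\varphi_{bc}n_{bc})\Theta+(\mu_a-X_cc_{ac})D_a\Theta-c_{ac}D_cD_a\Theta .
\]
By \eqref{sym}, $(\mu_a-X_cc_{ac})|_*=-\partial_cC_{ac}$. By \eqref{dv} and \eqref{dPi},
\[
D_a\Theta|_*=\nabla_a\ff,\qquad D_cD_a\Theta|_*=\nabla_c\nabla_a\ff-\tfrac12F(J_c,J_a)\ff .
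\]
The last term is antisymmetric in $a,c$ and drops out. So the contribution of $(f_2+f_1)\Theta$ in degree $n$ is
\[
-\nabla_c(C_{ac}\nabla_a\ff)+(X_c\mu_c+\varphi_{bc}n_{bc})|_*\,\ff .
\]

\emph{Step 3: the term $-2i\nabla_Y\Theta$.} Along $Y$ the points $x^*$ and $x$ move with velocities
\[
X=-\varphi_te=(1+i\epsilon\langle e,v\rangle)\xi^*+O(|v|^2),\qquad X'=\xi^*+i\epsilon hv+O(|v|^2).
\]
By \eqref{dPi},
\[
\Pi^{-1}\nabla_Y\Theta=-\varphi_t\nabla_t\ff+\Bigl[F(v,\xi^*)+\tfrac{i\epsilon}2\langle e,v\rangle F(v,\xi^*)+\tfrac12(\nabla_vF)(v,\xi^*)+O(|v|^3)\Bigr]\ff .
\]
At $x^*$ this gives $-2ih\nabla_t\ff$, which is the only contribution to \eqref{amp} in degree $n+1$.

From now on let $\nabla_t\ff=0$, and apply Lemma~\ref{lem:red} to $r=-2i\nabla_Y\Theta$. We have $r_1(K_a)=-2iF_a\ff$. The tensor $J_a\otimes K_a$ is symmetric and $\langle e,J_a\rangle=0$, so
\begin{align*}
2r_2(J_a,K_a)&=-2i(\nabla_{J_a}F)(K_a,\xi^*)\ff,\\
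(\nabla_ar_1)(K_a)&=-2i\bigl[(\nabla_{J_a}F)(K_a,\xi^*)\ff+F(K_a,\nabla_a\xi^*)\ff+F_a\nabla_a\ff\bigr].
\end{align*}
Now $F(K_a,\nabla_a\xi^*)=F(K_a,Z_a)+i\epsilon hF(K_a,J_a)=0$, because $K_a\otimes Z_a$ and $K_a\otimes J_a$ are symmetric. The terms containing $\nabla F$ cancel. The contribution in degree $n$ is therefore
\[
\nabla_a(F_a\ff)+F_a\nabla_a\ff .
\]

\emph{Step 4: the remaining terms.} These have degree $n$. The section $\Theta$ is parallel along every geodesic issuing from $x^*$, so $\nabla\Theta$ and $\nabla^*\nabla\Theta$ vanish at $x^*$. By \eqref{dPi}, $\partial_t\Theta=\Pi\bigl(\frac12F(v,e)+O(|v|^2)\bigr)\ff$. Hence $\partial_t\Theta|_*=0$ and $\partial_t^2\Theta|_*=-\frac12F(e,e)\ff=0$. Only $(f_0+\cE)|_*\,\ff$ is left.

Adding up the contributions proves the proposition, with
\begin{equation}\label{s}
\mathfrak s:=(X_c\mu_c+\varphi_{bc}n_{bc}+f_0)|_* .
\end{equation}
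\end{proof}

\subsection{The operators $U^\pm(0)$}

\begin{lemma}\label{lem:init}
At $t=0$ we have $\fb_0=1$, $\fb_{-1}=0$, $\fa^\pm_0=p^\pm$ and
\[
\fa^\pm_{-1}=\pm\frac{Q(y)}{2h}\pm\frac{\epsilon(d-1)}{4h^2}\,\sigma(\eta).
\]
\end{lemma}

\begin{proof}
Use normal coordinates centred at $y$ and a frame of $E$ parallel along the rays from $y$. At $t=0$ we then have
\[
\Pi=\Id,\qquad e^{i\varphi}=e^{ix\cdot\eta}e^{-\epsilon h|x|^2/2},\qquad w=1+\tfrac{i\epsilon}{2h}\,x\cdot\eta+O(|x|^2).
\]
Expand in $x$ and replace $x^a$ by $i\partial_a$, as in the proof of \cite[Theorem~4.4]{CV}. We find that the integral \eqref{osc} with a symbol $\fa$ of order zero has, at $y$, the ordinary right symbol
\begin{equation}\label{right}
\fa_0+\fa_{-1}+\tfrac\epsilon2\,\partial_a(h\,\partial_a\fa_0)+O(h^{-2}).
\end{equation}
Applied to the identity operator, this proves the claim about $\fb$.

Next, $U^\pm(0)\equiv\frac12\bigl(\Id\pm W(W^2)^{-1/2}\bigr)$, where the power is taken on the orthogonal complement of the kernel. At $y$, the first $x$-derivatives of the principal symbol of $W^2$ vanish, and so does its component of degree one. The second term of the symbol of a complex power \cite{See} is linear in these quantities. Hence the right symbol of $(W^2)^{-1/2}$ at $y$ is $h^{-1}+O(h^{-3})$. Applying $W$ to the kernel, we find that $W(W^2)^{-1/2}$ has right symbol
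\[
h^{-1}\bigl(\sigma(\eta)+Q\bigr)+i\,\partial_a\bigl(h^{-1}(\nabla_{x^a}\sigma)(\eta)\bigr)+O(h^{-2}).
\]
The second order part of the identity $[W,\nabla^*\nabla+\cE]=0$ reads $(\nabla_\eta\sigma)(\eta)=0$. By polarisation, $\nabla_{x^a}\sigma^a=0$ as well. So the term containing $\nabla\sigma$ vanishes, and $U^\pm(0)$ has right symbol $p^\pm\pm Q/(2h)+O(h^{-2})$. Compare this with \eqref{right}, using
\[
\partial_a(h\,\partial_ap^\pm)=\mp\frac{d-1}{2h^2}\,\sigma(\eta). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
We have $(\partial_t^2+W^2)U^+=0$. By Proposition~\ref{prop:tr} and the uniqueness of symbols in (F1),
\[
\nabla_t\fa^+_0=0,\qquad 2ih\nabla_t\fa^+_{-1}=(\cT+\mathfrak s)\fa^+_0 .
\]
The same proposition applies to $e^{-it\sqrt{-\Delta}}$ on the trivial line bundle, where $\cT1=0$. With Lemma~\ref{lem:init} it gives $\fb_0=1$ and
\begin{equation}\label{b}
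\fb_{-1}(t)=-\frac i{2h}\int_0^t\mathfrak s(t')\,dt' .
\end{equation}
Integrating the two equations for $\fa^+$, with the initial data of Lemma~\ref{lem:init}, proves the theorem for the upper sign.

The negative propagator of $W$ at time $-t$ is the positive propagator of $-W$ at time $t$. Passing to $-W$ leaves $\nabla$ and $\cE$ unchanged and reverses the signs of $\sigma$ and $Q$. This gives the lower sign. Positivity of $\epsilon$ was used only to ensure that the $Z_a$ are independent.
\end{proof}

\begin{remark}
In \cite{CV} the bundle is trivialised and the factor $\Pi$ is absent. Let $\nabla=d+\Gamma$ in a trivialisation, and denote the symbols in that convention by $\widetilde\fa^\pm$. Then
\[
\Pi=\Id-\Gamma(v)+\tfrac12\bigl(\Gamma(v)^2-(\nabla_v\Gamma)(v)\bigr)+O(|v|^3),
\]
where $\nabla_v\Gamma$ is the entrywise Levi-Civita derivative. Apply Lemma~\ref{lem:red}, for the connection $d$, to the amplitude $(\Pi-\Id)\fa^\pm_0$. The terms containing $\nabla\Gamma$ cancel. We get $\widetilde\fa^\pm_0=\fa^\pm_0$ and
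\begin{equation}\label{triv}
\widetilde\fa^\pm_{-1}=\fa^\pm_{-1}-\frac i2\Bigl[\partial_a\bigl(\Gamma(K_a)\fa^\pm_0\bigr)+\Gamma(K_a)\nabla_a\fa^\pm_0\Bigr],
\end{equation}
with the symbols evaluated at time $\pm t$. Thus \eqref{main} also gives the subprincipal symbols of \cite{CV}, for every framing and for all times.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{A crossing of infinite order}\label{ex:flat}

Let $M=\mathbb T^2$, let $E$ be trivial of rank two, and let $s^1$, $s^3$ be the usual Pauli matrices. Put $\psi(u):=e^{-1/u}$ for $u>0$ and $\psi(u):=0$ otherwise. Define $\beta_\pm(\xi):=|\xi|\,\psi(\pm\xi_1/|\xi|)$, and let $A$ be the elliptic Fourier multiplier with symbol
\[
A_\prin=|\xi|+\beta_+s^1+\beta_-s^3 .
\]
Since $\beta_+\beta_-=0$, we have
\[
e^{-itA_\prin}=e^{-it|\xi|}\bigl(e^{-it\beta_+s^1}+e^{-it\beta_-s^3}-\Id\bigr).
\]
So \eqref{sum} holds on $\mathbb R$, with the five Hamiltonians $|\xi|$, $|\xi|\pm\beta_+$ and $|\xi|\pm\beta_-$.

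However, $A$ is not locally decoupled. Near a point with $\xi_1=0$, a nonzero $(P_j)_\prin$ would have to be an eigenprojection of $s^1$ for $\xi_1>0$ and of $s^3$ for $\xi_1<0$. This contradicts continuity. Hence the extra hypothesis cannot be omitted from either part of Theorem~\ref{thm:nec}.

\subsection{Small times}

Let $W$ be the spin Dirac operator in any dimension, and let $\epsilon=0$. At $t=0$ we have $\mathcal F_a=0$, and the $K_a$ are the coordinate basis vectors; put $\sigma_a:=\sigma(K_a)$. Then
\[
\partial_ap^\pm=\pm\frac1{2h}\Bigl(\sigma_a-\frac{\eta_a}{h^2}\sigma(\eta)\Bigr),\qquad\partial_aC_{ab}=-\Ric_{ab}\,\eta_a,\qquad\partial_aF_a=0.
\]
The spin curvature satisfies $F_a\sigma_a=-\frac12\sigma(\Ric\eta)$ \cite[Section~3.1]{Fri}. The Ricci terms in \eqref{T} therefore cancel, and $\cT(\Pi_tp^\pm)=\frac14\mathcal R\,p^\pm$ at $t=0$. By \cite[Theorem~8.1]{CLV}, $\fb_{-1}=\frac{it}{12h}\mathcal R+O(t^2)$. So \eqref{main} gives
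\[
\Pi_t^{-1}\fa^\pm_{-1}(\pm t)=-\frac{it}{24h}\,\mathcal R\,p^\pm+O(t^2).
\]
In a frame parallel along the rays from $y$ we have $\Gamma(K_a)=\frac t{2h}F(\eta,K_a)+O(t^2)$. Formula \eqref{triv} then yields
\[
\widetilde\fa^\pm_{-1}(t)=\mp\frac{it}{24h}\,\mathcal R\,p^\pm-\frac{it}{8h^2}\,\sigma(\Ric\eta)+O(t^2).
\]
For $d=3$ this is the sum of the two projections computed in \cite[Lemmata~7.8 and~7.9]{CV}. In the version of that paper dated 1 July 2022, Theorem~7.10 states the Ricci term of $\widetilde\fa^+_{-1}$ with the opposite sign, which appears to be a misprint. The term is trace-free, so the third Weyl coefficient is unaffected.

\subsection{The case $M=\mathbb S^d$}

Let $W$ be the spin Dirac operator on the unit sphere, and let $\epsilon=1$. We work in a frame parallel along the geodesic. Let $\pi_a$ be the component of the $a$-th basis vector orthogonal to $e$. Then $F(X,Y)=\frac14[\sigma(X),\sigma(Y)]$, $\cE=\frac14d(d-1)$, and
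\begin{gather*}
J_a=\frac{\sin t}h\,\pi_a,\qquad K_a=e^{it}\pi_a+\frac{\eta_a}h\,e,\qquad C_{ab}=0,\\
F_a=\frac{e^{it}}4\,[\sigma_a,\sigma(\eta)],\qquad\mathcal F_a=\frac{1-\cos t}{4h^2}\,[\sigma(\eta),\sigma_a].
\end{gather*}
Each of the last two terms in \eqref{T}, applied to $\Pi_tp^+$, equals $\frac14(d-1)e^{it}(p^--p^+\cos t)$. So \eqref{main} becomes
\[
\Pi_t^{-1}\fa^+_{-1}(t)=\Bigl[\fb_{-1}(t)-\frac{i(d-1)^2t}{8h}+\frac{(d-1)(3+e^{2it})}{16h}\Bigr]p^+-\frac{(d-1)e^{it}}{4h}\,p^- .
\]

This can be tested against the spectrum, beyond the conjugate points. At $t=2\pi$ the phase function returns to its initial value, the weight is multiplied by $(-1)^{d-1}$, and $\Pi_{2\pi}=-\Id$. The positive eigenvalues of $W$ are $k+\frac d2$, $k=0,1,\dots$, so $U^+(2\pi)=(-1)^dU^+(0)$. Hence $\Pi_t^{-1}\fa^+_{-1}$ must take the same value at $t=2\pi$ as at $t=0$.

The eigenvalues of $\sqrt{-\Delta}$ are $\omega-\frac{(d-1)^2}{8\omega}+O(\omega^{-3})$ with $\omega=k+\frac{d-1}2$. This gives $\fb_{-1}(2\pi)=\frac{i\pi(d-1)^2}{4h}$, which cancels the term linear in $t$ exactly as required.

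\begin{thebibliography}{99}

\bibitem{AFV} Z.~Avetisyan, Y.-L.~Fang and D.~Vassiliev, Spectral asymptotics for first order systems, arXiv:1512.06281.

\bibitem{BG} J.~Bolte and R.~Glaser, A semiclassical Egorov theorem and quantum ergodicity for matrix valued operators, \emph{Comm. Math. Phys.} \textbf{247} (2004).

\bibitem{BCV} G.~Bracchi, M.~Capoferri and D.~Vassiliev, Higher order Weyl coefficients for the operator curl, arXiv:2607.03273.

\bibitem{BrGi} T.~P.~Branson and P.~B.~Gilkey, Residues of the eta function for an operator of Dirac type, \emph{J. Funct. Anal.} \textbf{108} (1992).

\bibitem{CLV} M.~Capoferri, M.~Levitin and D.~Vassiliev, Geometric wave propagator on Riemannian manifolds, arXiv:1902.06982.

\bibitem{CM} M.~Capoferri and S.~Murro, Global and microlocal aspects of Dirac operators: propagators and Hadamard states, arXiv:2201.12104.

\bibitem{CV} M.~Capoferri and D.~Vassiliev, Global propagator for the massless Dirac operator and spectral asymptotics, arXiv:2004.06351.

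\bibitem{CV1} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems I: pseudodifferential projections, arXiv:2103.14325.

\bibitem{CV2} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems II: spectral theory, arXiv:2103.14334.

\bibitem{Cha} J.~Chazarain, Op\'erateurs hyperboliques \`a caract\'eristiques de multiplicit\'e constante, \emph{Ann. Inst. Fourier} \textbf{24} (1974).

\bibitem{CDV} O.~Chervova, R.~J.~Downes and D.~Vassiliev, The spectral function of a first order elliptic system, arXiv:1208.6015.

\bibitem{EW} C.~Emmrich and A.~Weinstein, Geometry of the transport equation in multicomponent WKB approximations, \emph{Comm. Math. Phys.} \textbf{176} (1996).

\bibitem{Fri} T.~Friedrich, \emph{Dirac operators in Riemannian geometry}, Amer. Math. Soc., 2000.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators}, vols.~III and~IV, Springer, 1985.

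\bibitem{KR} I.~Kamotski and M.~Ruzhansky, Regularity properties, representation of solutions and spectral asymptotics of systems with multiplicities, \emph{Comm. Partial Differential Equations} \textbf{32} (2007).

\bibitem{LSV} A.~Laptev, Yu.~Safarov and D.~Vassiliev, On global representation of Lagrangian distributions and solutions of hyperbolic equations, \emph{Comm. Pure Appl. Math.} \textbf{47} (1994).

\bibitem{LS} L.~Li and A.~Strohmaier, The local counting function of operators of Dirac and Laplace type, \emph{J. Geom. Phys.} \textbf{104} (2016).

\bibitem{MU} R.~B.~Melrose and G.~A.~Uhlmann, Microlocal structure of involutive conical refraction, \emph{Duke Math. J.} \textbf{46} (1979).

\bibitem{Roz} G.~V.~Rozenblum, Spectral asymptotic behaviour of elliptic systems, \emph{Zap. Nauchn. Sem. LOMI} \textbf{96} (1980).

\bibitem{RS} M.~Ruzhansky and B.~Sabitbek, Hyperbolic systems with non-diagonalisable principal part and variable multiplicities, IV, arXiv:2611.21585.

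\bibitem{SaVa} Yu.~Safarov and D.~Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Amer. Math. Soc., 1997.

\bibitem{San} M.~R.~Sandoval, Wave-trace asymptotics for operators of Dirac type, \emph{Comm. Partial Differential Equations} \textbf{24} (1999).

\bibitem{See} R.~T.~Seeley, Complex powers of an elliptic operator, \emph{Proc. Sympos. Pure Math.} \textbf{10} (1967).

\bibitem{SR} T.~Swart and V.~Rousse, A mathematical justification for the Herman--Kluk propagator, arXiv:0712.0752.

\bibitem{Tay} M.~E.~Taylor, \emph{Pseudodifferential operators}, Princeton University Press, 1981.

\end{thebibliography}

\end{document}
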